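\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]

\begin{document}

\title[Adiabatic switching in the Lieb--Liniger gas]{Adiabatic switching of the
interaction in the Lieb--Liniger gas in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bosons on a circle with a contact repulsion that grows slowly from
zero to infinity, its inverse strength being linear in time. In the
thermodynamic limit, this system has no spectral gap. We construct explicitly
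the solution that starts from the condensate and prove that its energy per
particle stays close to that of the instantaneous ground state, at all times
and uniformly in the number of particles. We also show that the excess energy
obeys the law $\varepsilon^2\ln(1/\varepsilon)$, where $\varepsilon$ is the
switching rate. We compute the leading coefficient at the end of the process
and for the integral over the whole process.
\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ bosons on a circle of length $L$ that obey the equation
\begin{equation}\label{eq:main}
i\frac{\partial\psi}{\partial t}=-\sum_{j=1}^N\frac{\partial^2\psi}{\partial x_j^2}
+2c(t)\sum_{j<l}\delta(x_j-x_l)\,\psi,\qquad
c(t)=\frac1{\varepsilon|t|},\quad t<0.
\end{equation}
At a frozen time, the operator on the right is the Lieb--Liniger
Hamiltonian~\cite{LL}. As $t$ runs from $-\infty$ to $0$, free bosons turn into
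impenetrable ones, and for small $\varepsilon$ this happens slowly. We ask
whether the gas follows its ground state, and with what error, if $N$ and $L$
tend to infinity at a fixed density \emph{before} $\varepsilon$ tends to zero.
In this limit the spectral gap closes~\cite{Lieb}.

Adiabatic theorems uniform in the volume are known for lattice systems with a
gap~\cite{BDF,MT} or with a gap in the bulk~\cite{HT}. They are also known for
weak perturbations of lattice fermions at low temperature, under assumptions on
the decay of correlations~\cite{GLMP}. None of them applies
to~\eqref{eq:main}. For gapless systems, even the qualitative answer is not
evident: Polkovnikov and Gritsev~\cite{PG} argued that in low dimensions the
heating by a slow ramp can be non-analytic in the rate, and that in some cases
there is no adiabatic limit at all.

For the Lieb--Liniger gas, adiabatic following is predicted by generalized
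hydrodynamics with a time-dependent coupling~\cite{BAC}. In the effective
Luttinger model, a linear ramp produces an excess energy density of order
$\varepsilon^2\ln(1/\varepsilon)$, see~\cite{DHZ}. However, Dziarmaga and
Tylutki~\cite{DT} observed that the logarithm involves excitations for which
this model is not valid, so that a microscopic system might behave differently.
We know of no earlier proof of adiabatic following for an interaction ramp in
the Lieb--Liniger gas in the thermodynamic limit, nor of this law for the
heating. In this paper, we prove both for the ramp~\eqref{eq:main}.

Our starting point is an idea of Fedotov~\cite{Fed}, who studied one particle in
a uniformly shrinking well. The well is a wedge in space-time, and, as in the
Sommerfeld--Malyuzhinets method~\cite{BLG}, its solutions are superpositions of
plane waves whose amplitude satisfies a difference equation. The step of this
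equation is the adiabatic parameter. Equation~\eqref{eq:main} is also equivalent
to a problem in a wedge, and the corresponding difference equation is solved by
a product of Gamma functions. The resulting $N$-fold integral is hard to
estimate uniformly in $N$, and we do not estimate it. Instead, we differentiate
it with respect to the adiabatic parameter and get an exact formula for the time
integral of the excess energy. Since the excess energy is non-negative, this
formula controls the whole process.

\section{Main results}

This section introduces the notation and the solution we work with, and states
the results. They hold for all $N\ge2$, $L>0$ and $\varepsilon>0$ unless a
restriction is indicated. In the theorems, $C$ and the constants in $O(\cdot)$
are absolute.

\subsection{The model}
Let $H(c)$, $0\le c<\infty$, be the operator in the space of symmetric functions
from $L_2((\R/L\Z)^N)$ defined by the quadratic form
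$$
\int|\nabla\psi|^2\,dx+c\,V[\psi],\qquad
V[\psi]=2\sum_{j<l}\int\delta(x_j-x_l)\,|\psi|^2\,dx,
$$
on the symmetric functions from the Sobolev space $H^1$. The operator
$H(\infty)$ corresponds to the form $\int|\nabla\psi|^2dx$ on those of them that
vanish when two coordinates coincide. We denote by $E_0(c)$ the lowest eigenvalue
of $H(c)$, and by $\Omega_c$ the normalized ground state. The constant function
$\Omega_0$ is called the condensate. By~\cite{Gir},
\begin{equation}\label{eq:TG}
\Omega_\infty={\rm const}\prod_{j<l}\Big|\sin\frac{\pi(x_j-x_l)}L\Big|,\qquad
E_0(\infty)=\frac{\pi^2N(N^2-1)}{3L^2}.
\end{equation}
Throughout the paper,
\begin{gather*}
\rho=\frac NL,\qquad M=\frac{N(N-1)}2,\qquad \alpha=\frac2{\varepsilon L},\qquad
q=e^{-2\pi\alpha},\qquad \omega=e^{-i\pi/4},\\
\Lambda=\ln\big(2+\min\{N,\rho/\varepsilon\}\big).
\end{gather*}
In the thermodynamic limit, $\alpha\to0$ and $\Lambda=\ln(2+\rho/\varepsilon)$.

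\subsection{The solution starting from the condensate}
By a solution of~\eqref{eq:main} we mean a continuously differentiable
$L_2$-valued function such that $\psi(t)$ is in the domain of $H(c(t))$ and
$i\psi'(t)=H(c(t))\psi(t)$. A normalized solution \emph{starts from the
condensate} if $|\langle\Omega_0,\psi(t)\rangle|\to1$ as $t\to-\infty$. Put
\begin{equation}\label{eq:F}
F(z)=\frac{\sin\pi z}{\pi}\,\Gamma(z+i\alpha)\,\Gamma(1-z+i\alpha).
\end{equation}
Let $\xi_1,\dots,\xi_N$ be independent Gaussian variables with mean $0$ and
variance $2$, and let $\E$ denote the expectation.

\begin{Th}\label{th:sol}
Up to a constant phase factor, there is exactly one solution that starts from
the condensate. For $x_1\ge\dots\ge x_N\ge x_1-L$, it is given by
\begin{equation}\label{eq:psi}
\psi(x,t)={\rm const}\cdot\E\prod_{j<l}
F\Big(\frac{x_j-x_l+\omega\sqrt{|t|}\,(\xi_j-\xi_l)}{L}\Big),
\end{equation}
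and, in this domain, it is smooth up to $t=0$.
\end{Th}

From now on, $\psi$ is this solution. We denote its energy by
$E(t)=\langle\psi(t),H(c(t))\psi(t)\rangle$, with
$E(0)=\int|\nabla\psi(x,0)|^2dx$. The \emph{excess energy} is
$$
Q(t)=E(t)-E_0(c(t))\ge0,\qquad t\le 0.
$$

\subsection{Adiabatic behavior uniform in the number of particles}
The adiabatic theorem is

\begin{Th}\label{th:adia}
If $\varepsilon\le\rho$, then
\begin{equation}\label{eq:adia}
\sup_{t\le0}\frac{Q(t)}N\le C\rho\,\varepsilon\sqrt{\Lambda}.
\end{equation}
\end{Th}

The right-hand side is at most $C\rho\varepsilon\sqrt{\ln(2+\rho/\varepsilon)}$.
This quantity depends on $N$ and $L$ only through the density, and it tends to
zero with $\varepsilon$. The next theorem gives the true size of $Q$, in the mean
over the slow time $\varepsilon t$ and at the final moment.

\begin{Th}\label{th:law}
One has
\begin{align}
\frac1L\int_{-\infty}^0Q(t)\,\varepsilon\,dt
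&=\varepsilon^2\Big(\frac{\pi^2-6}{24\pi^2}\,\Lambda+O(1)\Big),\label{eq:int}\\
\frac{Q(0)}N&=\varepsilon^2\Big(\frac{\Lambda}{2\pi^2}+O(1)\Big).\label{eq:end}
\end{align}
\end{Th}

Formula~\eqref{eq:int} follows from an exact identity,
Proposition~\ref{pro:sum}. Theorems~\ref{th:adia} and~\ref{th:law} are proved in
Section~\ref{sec:asy}.

The interaction energy and the kinetic energy also follow their ground state
values separately. Indeed, the variational principle for $H(c\pm\eta)$, where
$c=c(t)$ and $0<\eta<c$, gives
$$
\frac{E_0(c+\eta)-E_0(c)-Q(t)}\eta\le V[\psi(t)]\le
\frac{E_0(c)-E_0(c-\eta)+Q(t)}\eta .
$$
Fix $c$ and let first $L\to\infty$ and then $\varepsilon\to0$.
By~\eqref{eq:adia}, the upper and lower limits of $V[\psi]/L$ tend to the
derivative in $c$ of the ground state energy density, wherever this derivative
exists.

\subsection{The end of the ramp}
Let $r_\nu$ and $r_\nu^\infty$ be the $\nu$-point density correlation functions of
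the states $\psi(0)$ and $\Omega_\infty$, normalized so that $r_1=\rho$. In
Section~\ref{sec:final}, we prove

\begin{Th}\label{th:final}
For $1\le\nu\le N$,
\begin{equation}\label{eq:corr}
\sup|r_\nu-r_\nu^\infty|\le3\nu\,\nu!\,\rho^{\nu-1}\varepsilon .
\end{equation}
On the other hand, for fixed $\rho$ and $\varepsilon\le\rho$,
\begin{equation}\label{eq:overlap}
\limsup_{L\to\infty}\frac1L\ln|\langle\Omega_\infty,\psi(0)\rangle|^2\le-\frac{\varepsilon}{30}.
\end{equation}
\end{Th}

Thus the final state has almost the same density correlations as the ground
state, although the two vectors are almost orthogonal. In particular,
Theorem~\ref{th:adia} cannot be replaced by an estimate in norm.

\subsection{Concluding remarks}
Adiabatic perturbation theory for a Luttinger liquid with parameter $K$ and sound
velocity $v$ suggests that $Q/L\approx(\dot K/K)^2\ln(1/\varepsilon)/(16\pi v)$,
compare~\cite{DT}. Near $c=\infty$, one has $K\approx1+4\rho/c$ and
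$v\approx2\pi\rho$, and this expression agrees with~\eqref{eq:end}, including the
coefficient. We do not use this heuristic in the proofs.

Besides~\cite{Fed}, the construction closest to that of Section~\ref{sec:sol} is
due to Hartwig and Stokman~\cite{HS}. They obtained Bethe-type solutions of
non-stationary equations with $\delta$-potentials for general root systems,
together with difference equations in the momenta. Scaling transformations for
Bose gases are discussed in~\cite{GBD}, and pair factors related to $F$ occur in
the free expansion on the line~\cite{JPGB}. For other integrable time-dependent
Hamiltonians, see~\cite{SYCPS,Pas,Kat}. The distribution $|\psi(x,0)|^2dx$ turns
out to be Gaudin's ensemble~\cite{Gau}, whose description in terms of free
fermions is known. What we add is the identification of the solution that starts
from the condensate, the exact formula for its excess energy, and the estimates
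uniform in $N$.

Our results concern one ramp, with $1/c$ linear in time. The initial time is sent
to $-\infty$ at fixed $N$, but the passage between any two positive couplings takes
a time independent of $N$. We do not treat other ramps or other initial states,
and we do not claim that the exponent in~\eqref{eq:adia} is optimal.

\section{Construction of the solution}\label{sec:sol}

Here we show that~\eqref{eq:psi} solves~\eqref{eq:main}. In this section and the
next, $N$ and $\alpha$ are fixed, and constants may depend on them.

\subsection{Reduction to a wedge}
After the substitution $x\mapsto Lx$, $t\mapsto L^2t$, we can assume that
\begin{equation}\label{eq:scaled}
L=1,\qquad c(t)=\frac\alpha{2|t|}.
\end{equation}
This multiplies energies by $L^2$. It does not change $\int Q\,dt$, $\alpha$, or
$\Lambda=\ln(2+\min\{N,N\alpha/2\})$. We use~\eqref{eq:scaled} until the original
units are explicitly restored. Let
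$$
A=\{x\in\R^N:\ x_1\ge\dots\ge x_N\ge x_1-1\},\qquad
\sigma(x)=(x_N+1,x_1,\dots,x_{N-1}).
$$
Permutations and integer shifts of the coordinates move any point into $A$. Two
points of $A$ are equivalent under these operations if and only if they differ by
a power of $\sigma$. Hence a smooth $\sigma$-invariant function $w$ on $A$ extends to
a continuous, piecewise smooth, symmetric function on the torus. By Green's
formula, this function is in the domain of $H(c)$, and $H(c)w=-\Delta w$ in $A$,
provided that
\begin{equation}\label{eq:bc}
(\partial_j-\partial_{j+1})w=cw\quad\text{for}\quad x_j=x_{j+1},\qquad 1\le j<N .
\end{equation}
The condition on the remaining face $x_1-x_N=1$ follows by applying $\sigma$.

To see the analogy with~\cite{Fed}, consider
$s^{-N/2}e^{i|X|^2/4s}\,w(X/s,-1/s)$ for $s>0$. If $w$ solves our problem, this
function solves the free Schr\"odinger equation in the wedge $\{X\in sA\}$, and it
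satisfies~\eqref{eq:bc} with the constant coupling $\alpha/2$. The face
$X_1-X_N=s$ moves uniformly. A superposition of plane waves in the wedge
corresponds to $w=e^{it\Delta}g$, where $g$ is a function on all of $\R^N$ that
plays the role of the amplitude.

\subsection{The amplitude}
We take
\begin{equation}\label{eq:g}
g(u)=\prod_{j<l}F(u_j-u_l).
\end{equation}
It is immediate from~\eqref{eq:F} that
\begin{equation}\label{eq:Fsym}
F(1-z)=F(z),\qquad\text{and}\qquad (z+i\alpha)F(z)\ \text{ is odd}.
\end{equation}
Together, these relations give the difference equation
$$
F(z+1)=\frac{z+i\alpha}{z-i\alpha}\,F(z).
$$
In the variable $z/\alpha$, its coefficient is independent of $\alpha$, and its step
is $1/\alpha=\varepsilon L/2$. For $g$, relations~\eqref{eq:Fsym} imply that
\begin{equation}\label{eq:gsym}
g\circ\sigma=g,\qquad (u_j-u_{j+1}+i\alpha)\,g(u)\ \text{ is antisymmetric in }u_j,u_{j+1}.
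\end{equation}

The poles of $F$ are at $-i\alpha-n$ and $1+i\alpha+n$, $n=0,1,\dots$. So $F$ is
analytic in the strip $-\alpha<\re z+\im z<1+\alpha$, which contains the set
$[0,1]+\omega\R$. The reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:Frefl}
F(z)=e^{-\pi\alpha}\,\frac{\Gamma(z+i\alpha)}{\Gamma(z-i\alpha)}\;
\frac{1-e^{-2\pi iz}}{1-qe^{-2\pi iz}} .
\end{equation}
Therefore, by Stirling's formula~\cite{Olv},
\begin{equation}\label{eq:Fas}
F(z)=e^{-\pi\alpha}z^{2i\alpha}\big(1+O(1/z)\big),\qquad z\to\infty,\quad
|\arg z+\pi/4|\le\pi/8,
\end{equation}
uniformly for $\alpha$ in a small complex neighborhood of the given value. This,
the first relation in~\eqref{eq:Fsym} and Cauchy's estimates show that $F$ and all
its derivatives in $z$ and $\alpha$ grow at most polynomially on $[0,1]+\omega\R$.

\subsection{Verification of the equation}
For $x\in A$ and $t\le0$, define
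\begin{equation}\label{eq:w}
w(x,t)=\E\,g(u),\qquad u=x+\omega\sqrt{|t|}\,\xi .
\end{equation}
For $j<l$, one has $u_j-u_l\in[0,1]+\omega\R$. So the integral converges and can be
differentiated in $x$, $\alpha$ and $\sqrt{|t|}$ any number of times.

\begin{Pro}\label{pro:w}
The function $w$ is smooth in $x\in A$, $t\le0$ and $\alpha>0$, and $w(x,0)=g(x)$. It
is $\sigma$-invariant, satisfies $i\partial_tw=-\Delta w$, and, for $t<0$,
satisfies~\eqref{eq:bc} with $c=\alpha/(2|t|)$.
\end{Pro}

\begin{proof}
Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\,[\xi_j\,g(u)]=2\omega\sqrt{|t|}\;\E\,[(\partial_jg)(u)]=2\omega\sqrt{|t|}\,\partial_jw .
\end{equation}
Hence $\partial w/\partial|t|=\omega^2\Delta w=-i\Delta w$, which is the Schr\"odinger
equation. It expresses the derivatives in $t$ through those in $x$, so $w$ is smooth
up to $t=0$. The $\sigma$-invariance follows from~\eqref{eq:gsym}, as the law of
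$\xi$ is invariant under permutations.

Let $x_j=x_{j+1}$. Then the law of $u$ is symmetric in $u_j,u_{j+1}$.
By~\eqref{eq:gsym} and~\eqref{eq:ibp},
$$
0=\E\,[(u_j-u_{j+1}+i\alpha)g(u)]=i\alpha w-2i|t|\,(\partial_j-\partial_{j+1})w .
$$
This is~\eqref{eq:bc}.
\end{proof}

Thus the symmetric extension of $w$ solves~\eqref{eq:main}. Its norm is constant
in time and is non-zero, since $g\not\equiv0$. We put $\psi=w/\|w\|$. The energy
$E(t)=\langle\psi,-\Delta\psi\rangle$, with $\Delta$ computed inside $A$, is continuous up
to $t=0$. Its limit equals $\int|\nabla\psi(x,0)|^2dx$, because $g$ vanishes on the
faces of $A$.

\section{Asymptotics of the solution as $t\to-\infty$}\label{sec:past}

We need the behavior in the remote past both of $w$ and of $\D w$, where
$$
\D=\alpha\,\frac{\partial}{\partial\alpha}+t\,\frac\partial{\partial t}.
$$
We use Mehta's integral, see~\cite{FW}: if $\eta_1,\dots,\eta_N$ are independent
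standard Gaussian variables and $\re\gamma>-1/N$, then
\begin{equation}\label{eq:mehta}
\E\prod_{j<l}|\eta_j-\eta_l|^{2\gamma}=\prod_{j=1}^N\frac{\Gamma(1+j\gamma)}{\Gamma(1+\gamma)} .
\end{equation}

\begin{Pro}\label{pro:past}
Write $w=e^{-\pi\alpha M/2}\,|t|^{i\alpha M}\,\tilde w$. As $t\to-\infty$, uniformly in
$x\in A$,
\begin{equation}\label{eq:past}
\tilde w\to a(\alpha),\qquad \D\tilde w\to\alpha a'(\alpha),\qquad\text{where}\quad
a(\alpha)=2^{i\alpha M}\prod_{j=1}^N\frac{\Gamma(1+ij\alpha)}{\Gamma(1+i\alpha)} .
\end{equation}
\end{Pro}

\begin{proof}
For $0\le x\le1$ and real $r\ne0$, define $f$ and $f_1$ by
$$
F(x+\omega r)=e^{-\pi\alpha/2}|r|^{2i\alpha}f(x,r),\qquad
f_1=\Big(\alpha\partial_\alpha+\frac r2\,\partial_r\Big)f .
$$
Since $\omega^{2i\alpha}=e^{\pi\alpha/2}$, formula~\eqref{eq:Fas} gives $f=1+O(1/r)$ as
$r\to+\infty$. This remains true for $r$ in a narrow sector around $\R_+$ and for
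$\alpha$ in a complex neighborhood. So $f_1=O(1/r)$ by Cauchy's estimates. The same
holds as $r\to-\infty$, because $f(x,r)=f(1-x,-r)$. For bounded $r$, the function
$f$ is bounded and $f_1=O(1+|\ln|r||)$. All these estimates are uniform in $x$. Now
$$
\tilde w=\E\prod_{j<l}|\xi_j-\xi_l|^{2i\alpha}\,
f\big(x_j-x_l,\sqrt{|t|}\,(\xi_j-\xi_l)\big).
$$
The operator $\D$ turns a factor $f$ into $f_1$. For $|t|\ge1$, the integrands in
$\tilde w$ and $\D\tilde w$ are bounded by a constant times
$1+\sum_{j<l}|\ln|\xi_j-\xi_l||$. By dominated convergence, $\tilde w$ tends to
$\E\prod_{j<l}|\xi_j-\xi_l|^{2i\alpha}$, and $\D\tilde w$ tends to the result of applying
$\alpha\partial_\alpha$ to this expectation. It equals $a(\alpha)$ by~\eqref{eq:mehta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sol}]
As $a(\alpha)\neq0$ is independent of $x$, the solution $\psi$ starts from the
condensate. Let $\psi_1$ be another such solution. Then
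$\langle\psi,\psi_1\rangle$ is constant in time, and its modulus tends to $1$ as
$t\to-\infty$. So $\psi_1$ is $\psi$ times a constant phase factor. In the original
units,~\eqref{eq:w} becomes~\eqref{eq:psi}.
\end{proof}

\section{The final state}\label{sec:final}

In this section, we compare the distribution of the particles at $t=0$ with that
in the ground state, and prove Theorem~\ref{th:final}. We write
$\langle\,\cdot\,\rangle_*$ for the average with respect to $|\psi(x,0)|^2dx$, and put
$$
z_j=e^{2\pi ix_j},\qquad p_k=\sum_{j=1}^Nz_j^k,\qquad S_k=\langle|p_k|^2\rangle_*,\quad k\ge1 .
$$

\subsection{A mixture of Slater determinants}
For real $z$, the ratio of Gamma functions in~\eqref{eq:Frefl} has modulus one. So
\begin{equation}\label{eq:gaudin}
|\psi(x,0)|^2={\rm const}\cdot X\prod_{j<l}|z_j-z_l|^2,\qquad
X=\prod_{j,l=1}^N\frac1{1-qz_j\bar z_l}.
\end{equation}
By the Cauchy identity~\cite[Ch.~I]{Mac}, $X=\sum_\lambda q^{|\lambda|}|s_\lambda(z)|^2$.
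Here $s_\lambda$ are the Schur polynomials, and $\lambda$ runs over the partitions with
at most $N$ parts. To such a partition we assign the set
$I=\{\lambda_i+N-i:\ 1\le i\le N\}$. Then
$$
|s_\lambda(z)|^2\prod_{j<l}|z_j-z_l|^2=\big|\det(z_j^n)_{n\in I,\,1\le j\le N}\big|^2,
$$
and the integral of this function is $N!$ for every $I$.

Thus the positions can be sampled in two steps. First, choose $\lambda$ with
probability proportional to $q^{|\lambda|}$. Then sample from the Slater determinant
with the orbitals $e^{2\pi inx}$, $n\in I$. We denote the average in the second step
by $\langle\,\cdot\,\rangle_I$. By~\eqref{eq:TG}, the ground state corresponds to
$I_0=\{0,\dots,N-1\}$.

For a given $I$, the $\nu$-point correlation function is
$\det\big(K_I(x_j-x_l)\big)_{j,l\le\nu}$, where $K_I(x)=\sum_{n\in I}e^{2\pi inx}$. In
particular,
\begin{equation}\label{eq:sk}
\langle|p_k|^2\rangle_I=\#\{n\in I:\ n+k\notin I\},\qquad k\ne0 .
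\end{equation}

\begin{Le}\label{le:d}
The mean value of $d=\#(I\setminus I_0)$ is at most $3/\alpha$. For all $k\ge1$,
\begin{equation}\label{eq:Sk}
|S_k-\min\{k,N\}|\le6/\alpha .
\end{equation}
\end{Le}

\begin{proof}
We set $\lambda_i=0$ for $i>N$. Since $|\lambda|=\sum_ii(\lambda_i-\lambda_{i+1})$, the
differences $\lambda_i-\lambda_{i+1}$, $1\le i\le N$, are independent geometric variables
with means $(e^{2\pi\alpha i}-1)^{-1}\le(\alpha i)^{-2}$. One has
$d=\#\{i:\lambda_i\ge i\}$. Hence $d\le m+\lambda_{m+1}$ for every integer $m\ge0$:
indeed, if $d>m$, then $\lambda_{m+1}\ge\lambda_d\ge d$. For
$m=\lfloor1/\alpha\rfloor$, the mean value of $\lambda_{m+1}$ is at most
$$
\sum_{i>m}(\alpha i)^{-2}\le\frac2{\alpha^2(m+1)}\le\frac2\alpha .
$$
This proves the first statement. For $I=I_0$, the right-hand side
of~\eqref{eq:sk} is $\min\{k,N\}$. Moving one element of $I$ changes it by at most
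$2$, and~\eqref{eq:Sk} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:final}}
One has $|K_I|\le N$ and $|K_I-K_{I_0}|\le2d$. So the two determinants of order $\nu$
differ by at most $2d\,\nu\,\nu!\,N^{\nu-1}$. We average over $I$ and use
Lemma~\ref{le:d}. To restore the original units, we divide by $L^\nu$. As
$1/(\alpha L)=\varepsilon/2$, this gives~\eqref{eq:corr}.

Next, by~\eqref{eq:gaudin},
$$
|\langle\Omega_\infty,\psi(0)\rangle|^2\le
\frac{\langle X^{1/2}\rangle_{I_0}^2}{\langle X\rangle_{I_0}},\qquad
\langle X\rangle_{I_0}=\sum_\lambda q^{|\lambda|}=\prod_{k=1}^N\frac1{1-q^k}.
$$
We estimate the numerator by the method of~\cite{DS}. For a partition $\mu$ with
$m_k$ parts equal to $k$, let $p_\mu=\prod p_k^{m_k}$,
$\zeta_\mu=\prod k^{m_k}m_k!$ and $n(\mu)=\sum m_k$. Then
$$
X^{1/2}=\exp\sum_{k\ge1}\frac{q^k|p_k|^2}{2k}
=\sum_\mu\frac{q^{|\mu|}\,|p_\mu|^2}{2^{n(\mu)}\,\zeta_\mu}.
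$$
One has $p_\mu=\sum_\lambda\chi^\lambda_\mu s_\lambda$, where $\chi^\lambda$ are the characters
of the symmetric group and $\sum_\lambda(\chi_\mu^\lambda)^2=\zeta_\mu$,
see~\cite[Ch.~I]{Mac}. The $s_\lambda$ with at most $N$ parts are orthonormal for
$\langle\,\cdot\,\rangle_{I_0}$, and the others vanish. So
$\langle|p_\mu|^2\rangle_{I_0}\le\zeta_\mu$, and
$$
|\langle\Omega_\infty,\psi(0)\rangle|^2\le\prod_{k=1}^N(1-q^k)\prod_{k\ge1}(1-q^k/2)^{-2}.
$$
Recall that $q=e^{-4\pi/(\varepsilon L)}$. As $L\to\infty$, the logarithm of the
right-hand side divided by $L$ tends to
$$
\frac\varepsilon{4\pi}\Big(\int_0^{4\pi\rho/\varepsilon}\ln(1-e^{-y})\,dy
-2\int_0^\infty\ln(1-e^{-y}/2)\,dy\Big).
$$
For $\varepsilon\le\rho$, the first term in the brackets is at most
$-\pi^2/6+2e^{-4\pi}$. The second one is $2\,{\rm Li}_2(1/2)=\pi^2/6-\ln^22$. Since
$(\ln^22-2e^{-4\pi})/(4\pi)>1/30$, we obtain~\eqref{eq:overlap}. \qed

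\section{An exact formula for the excess energy}\label{sec:sum}

We compute separately the time integrals of $E$ and of $E_0$. Each of them diverges
logarithmically at $t=-\infty$, and the divergences cancel. In this section, all
limits are taken at fixed $N$ and $\alpha$. We use the notation
\begin{gather}
G=\Gamma'/\Gamma,\qquad R(y)=\re G(1+iy)-\ln y,\qquad
h(y)=\int_0^\infty\frac{s\cos(ys)}{1+s^2}\,ds,\nonumber\\
W(x)=\re\big(G(x+i\alpha)+G(1-x+i\alpha)\big)-2\ln\alpha,\qquad0\le x\le1 .\label{eq:W}
\end{gather}
Since $W(1-x)=W(x)$, we can regard $W$ as an even continuous function on $\R/\Z$.

\subsection{The energy of the solution}
The next lemma is a time-dependent form of the Hellmann--Feynman formula. Scalar
products are antilinear in the first argument.

\begin{Le}\label{le:B}
Let $B(t)=\im\langle w,\D w\rangle/\|w\|^2$. Then $B'(t)=-E(t)$ for $t<0$.
\end{Le}

\begin{proof}
By~\eqref{eq:scaled}, $\D c=0$. Applying $\D$ to~\eqref{eq:bc}, we see that $\D w$
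satisfies the same boundary conditions as $w$. It is also smooth and
$\sigma$-invariant, so it is in the domain of $H=H(c(t))$. Since
$\partial_t\D=\D\partial_t+\partial_t$, one has $i\partial_t\D w=H\D w+Hw$. As $H$ is
self-adjoint,
$$
\frac d{dt}\langle w,\D w\rangle=-i\langle w,Hw\rangle=-iE(t)\,\|w\|^2 .\qedhere
$$
\end{proof}

The function $B$ is continuous up to $t=0$, where $\D w=\alpha\,\partial_\alpha g$. As
$$
\partial_\alpha\ln F(x)=i\,G(x+i\alpha)+i\,G(1-x+i\alpha),
$$
we get
$$
B(0)=2\alpha M\ln\alpha+\alpha\Big\langle\sum_{j<l}W(x_j-x_l)\Big\rangle_* .
$$
In the notation of Proposition~\ref{pro:past},
$$
B(t)=\alpha M(1+\ln|t|)+\im\langle\tilde w,\D\tilde w\rangle/\|\tilde w\|^2 .
$$
So, by~\eqref{eq:past}, as $T\to\infty$,
$$
B(-T)=\alpha M(1+\ln2T)+\alpha\sum_{j=1}^Nj\,\re G(1+ij\alpha)-\alpha N\,\re G(1+i\alpha)+o(1).
$$
We express $\re G$ in terms of $R$ and use the identity $\sum_{j=1}^N j-N=M$.
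Lemma~\ref{le:B} then gives
\begin{equation}\label{eq:intE}
\begin{split}
\frac1\alpha\int_{-T}^0E\,dt={}&M\Big(1+\ln\frac{2T}\alpha\Big)+\sum_{j=1}^Nj\ln j
+\sum_{j=1}^NjR(j\alpha)\\
&-NR(\alpha)-\Big\langle\sum_{j<l}W(x_j-x_l)\Big\rangle_*+o(1).
\end{split}
\end{equation}

\subsection{The energy of the ground state}
We use the following known facts~\cite{LL,YY,Dor}. For $0<c<\infty$, one has
$E_0(c)=\sum_jk_j^2$, where $k_1>\dots>k_N$ is the unique real solution of the Bethe
equations
\begin{equation}\label{eq:bethe}
k_j+\sum_{l=1}^N2\arctan\frac{k_j-k_l}c=\pi(N+1-2j),\qquad1\le j\le N .
\end{equation}

\begin{Le}\label{le:E0}
As $T\to\infty$,
\begin{equation}\label{eq:intE0}
\frac1\alpha\int_{-T}^0E_0(c(t))\,dt=M\Big(1+\ln\frac{2T}\alpha\Big)+\sum_{j=1}^Nj\ln j+o(1).
\end{equation}
\end{Le}

\begin{proof}
Consider the Yang--Yang action in the form
$$
Y(\kappa,c)=\frac c2\,|\kappa|^2+\sum_{j<l}\varphi(\kappa_j-\kappa_l),\qquad
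\varphi(p)=\int_0^p(2\arctan s-\pi)\,ds,\qquad\kappa\in\R^N .
$$
Its Hessian in $\kappa$ is positive definite. The equation $\nabla_\kappa Y=0$
is~\eqref{eq:bethe} for $k=c\kappa$. Hence $y(c)=\min_\kappa Y(\kappa,c)$ is smooth, and
$y'(c)=E_0(c)/(2c^2)$. As $\varphi(0)=0$ and $\varphi(p)\ge-\pi p$, one has $y(c)\to0$ as
$c\to\infty$. Changing the variable $t$ to $c$, we see that the left-hand side
of~\eqref{eq:intE0} equals $-y(\alpha/(2T))$. It remains to find the asymptotics of
$y$ as $c\to0$.

For $p>0$, one has $\varphi(p)=-2p\arctan(1/p)-\ln(1+p^2)$. So
\begin{equation}\label{eq:phi}
\varphi(p)\ge-2-\ln(1+p^2),\qquad \varphi(p)=-2-\ln p^2+o(1)\quad\text{as }p\to+\infty .
\end{equation}
For $c\ge0$, let
$$
m(c)=\max_{\eta\in\R^N}\;e^{-|\eta|^2/2}\prod_{j<l}\big(c+(\eta_j-\eta_l)^2\big).
$$
This function is continuous at $c=0$. The coordinates of the minimizer of $Y$
decrease. Writing it as $\eta/\sqrt c$ and using the inequality in~\eqref{eq:phi}, we
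get
$$
y(c)\ge M\ln c-2M-\ln m(c).
$$
Now let $\eta$ be a maximizer for $m(0)$ with decreasing coordinates. Evaluating $Y$
at $\eta/\sqrt c$, we get $y(c)\le M\ln c-2M-\ln m(0)+o(1)$.

The value $m(0)=e^{-M}\prod_jj^j$ is classical. To obtain it, substitute
$\eta\mapsto\sqrt\gamma\,\eta$ in the integral~\eqref{eq:mehta}, take the root of order
$\gamma$, and let $\gamma\to+\infty$ using Stirling's formula. Thus
$y(c)=M\ln c-M-\sum_jj\ln j+o(1)$, which proves~\eqref{eq:intE0}.
\end{proof}

\subsection{The sum rule}
We can now prove

\begin{Pro}\label{pro:sum}
For all $N\ge2$ and $\alpha>0$,
\begin{equation}\label{eq:sum}
\int_{-\infty}^0Q(t)\,dt=\alpha\sum_{k=1}^Nk\,R(k\alpha)
+2\alpha\sum_{k=1}^\infty S_k\,h(2\pi k\alpha).
\end{equation}
\end{Pro}

\begin{proof}
Up to an additive constant, $G(z)=\sum_{n\ge0}\big(\frac1{n+1}-\frac1{n+z}\big)$.
Integrating term by term, we get, for $k\ge1$,
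\begin{equation}\label{eq:fourier}
\int_0^1G(x+i\alpha)\,e^{\pm2\pi ikx}\,dx=-\int_0^\infty\frac{e^{\pm iys}}{s+i}\,ds,
\qquad y=2\pi k\alpha .
\end{equation}
Moreover, $\re\int_0^1G(x+i\alpha)\,dx=\ln\alpha$, since
$\Gamma(1+i\alpha)=i\alpha\,\Gamma(i\alpha)$. So the Fourier coefficients of $W$ are
$\widehat W_0=0$ and $\widehat W_{\pm k}=-2h(2\pi k\alpha)$. Its Fourier series converges
absolutely, as $W$ is continuous and piecewise smooth. Since
$G(1+i\alpha)-G(i\alpha)=1/(i\alpha)$ is imaginary, $W(0)=2R(\alpha)$. Therefore
\begin{align*}
\sum_{j<l}W(x_j-x_l)&=\frac12\sum_{j,l}W(x_j-x_l)-\frac N2\,W(0)\\
&=-2\sum_{k\ge1}h(2\pi k\alpha)\,|p_k|^2-NR(\alpha).
\end{align*}
We substitute this in~\eqref{eq:intE}, subtract~\eqref{eq:intE0}, and let
$T\to\infty$.
\end{proof}

\section{Asymptotics of the excess energy}\label{sec:asy}

Here we prove Theorems~\ref{th:law} and~\ref{th:adia}, in this order. All the
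constants below are independent of $N$ and $\alpha$.

\subsection{The integral over the ramp}
The sums that we need are described by

\begin{Le}\label{le:sums}
Let $a$ and $a_1$ be constants. Suppose that $|\varphi(y)|\le a_1y^{-1/2}$ for
$0<y\le1$, and that $|\varphi(y)-ay^{-2}|\le a_1y^{-4}$ for $y\ge1$. Then each of the
sums
$$
\sum_{k=1}^Nk\,\varphi(k\alpha),\qquad\sum_{k=1}^\infty S_k\,\varphi(k\alpha)
$$
equals $\alpha^{-2}(a\Lambda+O(1))$. The constant in $O(1)$ depends only on $a$ and $a_1$.
\end{Le}

\begin{proof}
One has $|\varphi(y)|\le C\min\{y^{-1/2},y^{-2}\}$, and this majorant is decreasing and
integrable. So $\sum_k|\varphi(k\alpha)|\le C/\alpha$. By~\eqref{eq:Sk}, replacing $S_k$
with $\min\{k,N\}$ changes the second sum by $O(\alpha^{-2})$. After that, the terms
with $k>N$ contribute at most $CN\sum_{k>N}(k\alpha)^{-2}\le C\alpha^{-2}$. So it
suffices to consider the first sum.

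Its terms with $k\le1/\alpha$ contribute at most
$a_1\sum_{k\le1/\alpha}(k/\alpha)^{1/2}\le a_1\alpha^{-2}$. In the other terms, we replace
$\varphi(y)$ with $ay^{-2}$. The error is at most
$a_1\alpha^{-4}\sum_{k>1/\alpha}k^{-3}\le C\alpha^{-2}$. Finally,
$\sum_{1/\alpha<k\le N}1/k=\Lambda+O(1)$.
\end{proof}

For $y\ge1$, Stirling's series for $G$ and repeated integration by parts in $h$ give
$$
R(y)=\frac1{12y^2}+O(y^{-4}),\qquad h(y)=-\frac1{y^2}+O(y^{-4}).
$$
For $y\le1$, both functions are $O(1+|\ln y|)$. For $h$, this is seen by splitting
the integral at $s=1/y$ and integrating by parts in the tail. So
Lemma~\ref{le:sums} applies to $R(y)$ and to $h(2\pi y)$, and~\eqref{eq:sum} yields
$$
\int_{-\infty}^0Q\,dt=\frac1\alpha\Big(\Big(\frac1{12}-\frac1{2\pi^2}\Big)\Lambda+O(1)\Big).
$$
As $1/\alpha=\varepsilon L/2$, this is~\eqref{eq:int}.

\subsection{The energy at the final moment}
In $A$, one has $\psi(x,0)={\rm const}\cdot\Omega_\infty e^{\vartheta}$, where
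$$
\vartheta=\sum_{j<l}\big(\ln\Gamma(x_j-x_l+i\alpha)+\ln\Gamma(1-x_j+x_l+i\alpha)\big).
$$
Let $b$ be the $1$-periodic function equal to $G(x+i\alpha)-G(1-x+i\alpha)$ for
$0<x<1$. It is odd, and $\partial_j\vartheta=\sum_{l\ne j}b(x_j-x_l)$. The function
$\Omega_\infty$ is real, vanishes on the faces of $A$, and satisfies
$-\Delta\Omega_\infty=E_0(\infty)\,\Omega_\infty$. So integration by parts gives
\begin{equation}\label{eq:Q0}
Q(0)=\langle|\nabla\vartheta|^2\rangle_*=N\Big\langle\Big|\sum_{l=2}^Nb(x_1-x_l)\Big|^2\Big\rangle_* .
\end{equation}

We first collect the properties of $b$. For $0<x<1$,
$$
b(x)=\sum_{n\ge0}\Big(\frac1{n+1-x+i\alpha}-\frac1{n+x+i\alpha}\Big),\qquad
|b(x)|\le\frac2\alpha+\sum_{n\ge1}\frac1{n^2+\alpha^2}\le\frac4\alpha .
$$
By~\eqref{eq:fourier}, $\hat b_0=0$ and $\hat b_{\pm k}=\pm\beta(2\pi k\alpha)$, where
$$
\beta(y)=2i\int_0^\infty\frac{\sin(ys)}{s+i}\,ds .
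$$
Integration by parts gives $\beta(y)=2/y+O(y^{-3})$ for $y\ge1$. Splitting the integral
at $s=1/y$ shows that $\beta$ is bounded for $y\le1$. So Lemma~\ref{le:sums} applies to
$|\beta(2\pi y)|^2$, with $a=1/\pi^2$.

Now fix $I$ and $x_1$, and put $f(x)=b(x_1-x)$. Let $\Pi$ be the orthogonal projection
in $L_2(\R/\Z)$ onto the span of $e^{2\pi inx}$, $n\in I$. Choose an orthonormal basis
of this span in which $N-1$ functions vanish at $x_1$, and let $\Pi'$ be the
projection onto the span of these $N-1$ functions. In this basis, we see that, given
$x_1$, the points $x_2,\dots,x_N$ are distributed according to the Slater determinant
corresponding to $\Pi'$.

For the Slater determinant corresponding to a projection $P$, the mean value of
$|\sum_lf(x_l)|^2$ equals
$$
J(P)=|\Tr fP|^2+\Tr|f|^2P-\Tr\bar fPfP .
$$
One has $\Tr f\Pi=0$, and $\Pi-\Pi'$ is a projection of rank one. Hence
$$
|J(\Pi')-J(\Pi)|\le4\sup|f|^2\le C\alpha^{-2}.
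$$
Furthermore, by~\eqref{eq:sk},
$$
J(\Pi)=\sum_{n\in I,\ m\notin I}|\hat b_{m-n}|^2
=2\sum_{k\ge1}|\beta(2\pi k\alpha)|^2\,\langle|p_k|^2\rangle_I .
$$
We average over $x_1$ and $I$, and use~\eqref{eq:Q0} and Lemma~\ref{le:sums}. This
gives
$$
\frac{Q(0)}N=2\sum_{k\ge1}S_k\,|\beta(2\pi k\alpha)|^2+O(\alpha^{-2})
=\frac2{\alpha^2}\Big(\frac\Lambda{\pi^2}+O(1)\Big).
$$
To restore the original units, we divide by $L^2$. As $\alpha^2L^2=4/\varepsilon^2$, we
arrive at~\eqref{eq:end}. Theorem~\ref{th:law} is proved.

\subsection{Proof of Theorem~\ref{th:adia}}
It remains to show that $Q$ cannot have a high narrow peak. We use

\begin{Le}\label{le:lip}
In the original units, for $t\le t'\le0$,
\begin{equation}\label{eq:lip}
Q(t)\le Q(t')+C\varepsilon\rho^3N\,(t'-t).
\end{equation}
\end{Le}

\begin{proof}
Differentiating the quadratic form, we get, for $t<0$,
$$
E'(t)=c'(t)\,V[\psi]+2\,\re\langle H\psi,\partial_t\psi\rangle=c'(t)\,V[\psi]\ge0 .
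$$
So $E$ is non-decreasing, and it suffices to bound the growth of $E_0(c(t))$.

Let $L=1$. Subtracting two consecutive equations~\eqref{eq:bethe}, we obtain
$2\pi\le(1+2N/c)(k_j-k_{j+1})$. Since
$\sum_jk_j^2\ge N^{-1}\sum_{j<l}(k_j-k_l)^2$, this implies that
$$
(1+2N/c)^{-2}\,E_0(\infty)\le E_0(c)\le E_0(\infty).
$$
Compare the bound in the thermodynamic limit in~\cite{ARS}. In particular, $E_0$ is
continuous at $c=\infty$. The function $E_0$ is concave, being an infimum of affine
functions. Therefore
$$
\frac c2\,E_0'(c)\le E_0(c)-E_0(c/2)\le\frac{8N}c\,E_0(\infty).
$$
In the original units, this reads $c^2E_0'(c)\le16\rho E_0(\infty)\le C\rho^3N$. As
$c'(t)=\varepsilon c^2$, the derivative of $E_0(c(t))$ is at most
$C\varepsilon\rho^3N$.
\end{proof}

Put $\theta=\sqrt\Lambda/\rho^2$. If $t\le-\theta$, we average~\eqref{eq:lip} over
$t'\in[t,t+\theta]$. Since $Q\ge0$ and $\Lambda\ge\ln2$, formula~\eqref{eq:int} gives
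$$
Q(t)\le\frac{C\varepsilon L\Lambda}\theta+C\varepsilon\rho^3N\theta\le CN\rho\,\varepsilon\sqrt\Lambda .
$$
If $-\theta<t\le0$, we take $t'=0$ in~\eqref{eq:lip} and use~\eqref{eq:end}:
$$
Q(t)\le CN\varepsilon^2\Lambda+CN\rho\,\varepsilon\sqrt\Lambda .
$$
For $\varepsilon\le\rho$, one has
$\varepsilon\sqrt\Lambda\le\varepsilon\sqrt{\ln(2+\rho/\varepsilon)}\le C\rho$. This
proves~\eqref{eq:adia}. \qed

\end{document}
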